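\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{Claim}{Claim}

\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ann}{ann}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

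\begin{document}

\title{Optimal bounds for noncommutative resolutions built from syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dao, Iyama, Iyengar, Takahashi, Wemyss and Yoshino enlarge a noncommutative resolution by adding a syzygy of a module of large grade. We weaken their hypotheses, prove a converse, and determine the optimal bound on the resulting global dimension, for any number of syzygies and all values of the parameters. The optimal bound is also found for syzygies of finite length modules over regular rings. Both bounds are linear in the number of syzygies, whereas the earlier ones are exponential.
\end{abstract}

\maketitle

Endomorphism rings of finite global dimension serve as substitutes for resolutions of singularities \cite{VdB}, and they underlie the theory of representation dimension \cite{Iyama}. This article determines how large the global dimension can become when such a ring is enlarged by syzygies.

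Let $R$ be a noether algebra. Following \cite{DITV}, a faithful module $M\in\md R$ \emph{gives a noncommutative resolution} (NCR) if $g=\gldim\End_R(M)$ is finite. Suppose that $M$ is moreover a $d$-torsionfree generator, that $h=\gldim\End_R(X)$ is finite, and that $0\le c<\min\{d,\grade_RX\}$. Dao, Iyama, Iyengar, Takahashi, Wemyss and Yoshino \cite[Theorem~1]{DIITWY} proved that
\begin{equation}\label{eq:old}
\gldim\End_R(M\oplus\Omega^cX)\le 2g+h+1.
\end{equation}
Adding $r$ syzygies one after another gives a bound with leading term $2^rg$. Our main result is the optimal form of these statements.

\begin{theorem}\label{th:main}
Let $R$ be a noether algebra, $M\in\md R$ a generator, and $c_1>\dots>c_r\ge0$ integers. Let $X_1,\dots,X_r\in\md R$ be nonzero modules with
\begin{equation}\label{eq:hyp}
\Ext^j_R(X_i,M)=0\quad\text{for }0\le j\le c_i.
\end{equation}
Set $W=M\oplus\Omega^{c_1}X_1\oplus\dots\oplus\Omega^{c_r}X_r$, $g=\gldim\End_R(M)$ and $h_i=\gldim\End_R(X_i)$.
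\begin{enumerate}
\item The module $W$ gives an NCR if and only if $g,h_1,\dots,h_r$ are all finite.
\item One has $g>c_1$, and
\[
\gldim\End_R(W)\le g+\max\{c_1-2,0\}+\sum_{i=1}^r(h_i+1).
\]
\item For all integers $g>c_1>\dots>c_r\ge0$ and $h_1,\dots,h_r\ge0$, there are $R$, $M$ and $X_i$ for which equality holds in \textup{(2)}. They can be chosen so that $M$ is $d$-torsionfree for every $d$ and $\grade_RX_i=g$.
\end{enumerate}
\end{theorem}

A $d$-torsionfree module is a $d$-th syzygy \cite{AB}, so the hypotheses of \cite{DIITWY} imply \eqref{eq:hyp}; see Lemma~\ref{le:shift}. For $r=1$ the theorem replaces \eqref{eq:old} by
\[
\gldim\End_R(M\oplus\Omega^cX)\le g+h+\max\{1,c-1\},
\]
which is attained, under those same hypotheses, for every possible triple $(g,h,c)$. Hence the best bound in terms of $g$ and $h$ alone is $\max\{g+h+1,\,2g+h-2\}$. The coefficient $2$ is needed even over commutative rings (Remark~\ref{re:comm}). The range of $c$ is also optimal: finiteness can fail when $c=d$, and when $c=\grade_RX$ (Remark~\ref{re:range}).

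For a finite length module $N$ over an equicodimensional regular ring of dimension $n$, with $h=\gldim\End_R(N)$, the bound in \cite[Corollary~2]{DIITWY} for $R$ together with $r$ syzygies of $N$ is $2^rn+(2^r-1)(h+1)$. Here one can do better than Theorem~\ref{th:main}.

\begin{theorem}\label{th:regular}
Let $R$ be a commutative regular ring of finite dimension $n$, let $c_1>\dots>c_r\ge0$, and let $N_1,\dots,N_r$ be modules of finite length with $h_i=\gldim\End_R(N_i)$ finite. Set $\varepsilon=1$ if $c_r=0$, and $\varepsilon=0$ otherwise.
\begin{enumerate}
\item There is an inequality
\[
\gldim\End_R(R\oplus\Omega^{c_1}N_1\oplus\dots\oplus\Omega^{c_r}N_r)\le n+\varepsilon+\sum_{i=1}^r\max\{h_i-1,0\}.
\]
\item Let $R=k[[x_1,\dots,x_n]]$ with $k$ a field and $n\ge2$. For all $n>c_1>\dots>c_r\ge0$ and all non-negative integers $h_i\ne1$, there are $N_i$ for which equality holds. If the $h_i$ are all equal and no two $c_i$ are consecutive, one can take $N_1=\dots=N_r$.
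\end{enumerate}
\end{theorem}

The value $h_i=1$ never occurs: a hereditary artin algebra has reduced centre, and this would force $N_i$ to be semisimple. We do not know whether a single module with $h\ge2$ can attain the bound when some of the $c_i$ are consecutive.

The proof of (2) shows that $N_1=\dots=N_r=k$ gives global dimension exactly $n+\varepsilon$, for any choice of the $c_i<n$. For the sum of all syzygies of $k$ from the first on, finiteness is due to Buchweitz and Pham; this is reported in \cite[\S5]{DFI}, where the sum from the second on is also treated.

The proof of \eqref{eq:old} identifies $\End_R(X)$ with $A/(e)$, where $A=\End_R(M\oplus\Omega^cX)$ and $e$ is the projection onto $M$, and then applies an inequality of Auslander, Platzeck and Todorov \cite{APT}. For general bounds of this kind, see \cite{CX} for recollements and \cite[\S2]{Hanihara} for triangular extensions. When $r=1$ and $c_1=0$ the ring $A$ is triangular, and our bound is the classical one. We build projective resolutions directly, arranging that the summands $\Omega^{c_i}X_i$ drop out one at a time. For $r=1$, the functors that control this process are the functors $\Tor^A_*(-,A/(e))$ from the theory in \cite{APT}.

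\section*{Proofs}

A \emph{noether algebra} is a ring that is module-finite over its centre, the centre being noetherian. All modules are finitely generated. Modules over $R$ are left modules, and modules over endomorphism rings are right modules unless stated otherwise. These endomorphism rings are noether algebras, so their global dimension can be computed on finitely generated modules on either side. The syzygy $\Omega^cX$ is determined up to projective summands, and the choice does not affect $\add W$. Recall that $\grade_RX=\inf\{j\mid\Ext_R^j(X,R)\ne0\}$.

\begin{lemma}\label{le:shift}
If $\grade_RX>c$, then for $Z\in\md R$, $a\ge0$ and $j\le c$ there is an isomorphism $\Ext_R^j(X,\Omega^aZ)\cong\Ext_R^{j-a}(X,Z)$, natural in $X$. In particular, these groups vanish when $j<a$.
\end{lemma}

\begin{proof}
Apply $\Hom_R(X,-)$ to the short exact sequences defining the syzygies.
\end{proof}

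In the setting of Theorem~\ref{th:main}, put
\[
Y_i=\Omega^{c_i}X_i,\qquad \Gamma_i=\End_R(X_i),\qquad \Lambda=\End_R(M),\qquad A=\End_R(W),
\]
and $\cC_i=\add(M\oplus Y_1\oplus\dots\oplus Y_i)$ for $0\le i\le r$. Write $\HH K=\Hom_R(W,K)$. The projective $A$-modules are the $\HH E$ with $E\in\cC_r$. We regard an $A$-module $F$ as a contravariant functor on $\cC_r$, by $F(E)=\Hom_A(\HH E,F)$. Then $(\HH K)(E)=\Hom_R(E,K)$.

Let $0\to Y_i\to P_{c_i-1}\to\dots\to P_0\to X_i\to0$ be the exact sequence defining $Y_i$. Denote by $T_i^jF$ the $j$-th cohomology of the complex
\[
F(P_0)\to\dots\to F(P_{c_i-1})\to F(Y_i),
\]
placed in degrees $0,\dots,c_i$. An endomorphism of $X_i$ lifts to $Y_i\to P_{c_i-1}\to\dots\to P_0$, uniquely up to homotopy, so $T_i^jF$ is a $\Gamma_i$-module. A short exact sequence of $A$-modules induces a long exact sequence of the $T_i^j$. In particular, the functor $T_i:=T_i^{c_i}$ is right exact. Moreover
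\[
T_i^j(\HH K)=\Ext_R^j(X_i,K)\quad\text{for }j\le c_i.
\]
Since $M$ is a generator, \eqref{eq:hyp} gives $\grade_RX_i>c_i$. By Lemma~\ref{le:shift}, the $\Gamma_i$-module $T_i\HH Y_i$ is free on the class of the identity of $Y_i$, and for $E\in\cC_i$ one has
\begin{equation}\label{eq:vanish}
T_l^j(\HH E)=0\quad\text{if $l>i$, or if $i\ge1$ and $j<c_i$.}
\end{equation}
It follows that $T_i\HH E$ is projective over $\Gamma_i$ for $E\in\cC_i$.

Let $\cF_i$ be the class of $A$-modules $F$ with $T_l^jF=0$ for all $l>i$ and all $j$. Thus $\cF_r$ contains all $A$-modules. An \emph{$i$-step from $F$ to $F'$} is an exact sequence
\[
0\to F'\to\HH E\to F\to0\quad\text{with $F\in\cF_i$ and $E\in\cC_i$.}
\]
By \eqref{eq:vanish}, the module $F'$ is again in $\cF_i$.

\begin{lemma}\label{le:exist}
Every $F\in\cF_i$ admits an $i$-step. More precisely:
\begin{enumerate}
\item If $i\ge1$, then every surjection $\pi\colon\Hom_R(X_i,X')\to T_iF$ with $X'\in\add X_i$ is induced by an $i$-step with $E=\Omega^{c_i}X'\oplus E'$ and $E'\in\cC_{i-1}$.
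\item If $F$ has a resolution by modules $\HH E$ with $E\in\add M$, in particular if $F\in\cF_0$, then $\pd_AF=\pd_\Lambda F(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $G$ is an $A$-module with $T_lG=0$ for all $l>i$. Choose $\HH E\to G$, with $E\in\cC_i$, that is surjective when evaluated on $\cC_i$. For $l>i$, every element of $G(Y_l)$ comes from the value of $G$ at a projective $R$-module, and the latter lies in $\cC_i$. So $\HH E\to G$ is surjective. This gives the first assertion.

(1) The map $\Hom_A(\HH Y,F)\to\Hom_{\Gamma_i}(T_i\HH Y,T_iF)$ is surjective for $Y=Y_i$, where it is the projection $F(Y_i)\to T_iF$. It is also surjective for $Y=M$, where its target is zero. Hence it is surjective for $Y=\Omega^{c_i}X'\in\add(M\oplus Y_i)$, and $\pi$ is induced by a map $\HH\Omega^{c_i}X'\to F$. The cokernel $G$ of this map has $T_lG=0$ for $l\ge i$. So $G$ is a quotient of some $\HH E'$ with $E'\in\cC_{i-1}$, and it remains to lift $\HH E'\to G$ to $F$.

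(2) Evaluating the resolution at $M$ gives a projective resolution of $F(M)$ over $\Lambda$. Hence $\Ext_A^*(F,G)\cong\Ext_\Lambda^*(F(M),G(M))$ for every $G$. Every $\Lambda$-module has the form $G(M)$, so the claim follows.
\end{proof}

Set $\delta(F)=\inf\{j\mid T_l^jF\ne0\text{ for some }l\}$.

\begin{lemma}\label{le:step}
Let $i\ge1$ and $F\in\cF_i$.
\begin{enumerate}
\item For any $i$-step from $F$ to $F'$, one has $\delta(F')\ge\min\{\delta(F)+1,c_i\}$.
\item If $\delta(F)\ge c_i$, then any $i$-step induces an exact sequence
\[
0\to T_iF'\to T_i\HH E\to T_iF\to0.
\]
\item If $\delta(F)\ge c_i$ and $\pd_{\Gamma_i}T_iF\le s$, then a sequence of $s+1$ $i$-steps leads from $F$ to a module $F''\in\cF_{i-1}$ with $\delta(F'')\ge c_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from \eqref{eq:vanish} and the long exact sequences. For (3), take a projective resolution of $T_iF$ of length at most $s$, and realize its terms one by one using (2) and Lemma~\ref{le:exist}(1). After $s+1$ steps one has $T_iF''=0$, and $\delta(F'')\ge c_i$ by (1). Thus $T_i^jF''=0$ for all $j$.
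\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\textup{(1)} and \textup{(2)}]
We begin with (2). Let $P_\bullet$ be a projective resolution of $X_1$. By \eqref{eq:hyp}, the complex
\[
0\to\Hom_R(P_0,M)\to\dots\to\Hom_R(P_{c_1+1},M)
\]
is a projective resolution of a left $\Lambda$-module. If $g\le c_1$, its first map is a split monomorphism. Then $P_1\to P_0$ is a split epimorphism and $X_1=0$, which is excluded. So $g>c_1$.

Assume that $g$ and the $h_i$ are finite, and let $F_0$ be an $A$-module. Put $c_{r+1}=0$. For $i=r,\dots,1$ in turn, we have a module in $\cF_i$ with $\delta\ge c_{i+1}$. Perform $c_i-c_{i+1}$ $i$-steps to reach $\delta\ge c_i$, and then the $h_i+1$ steps of Lemma~\ref{le:step}(3). This produces exact sequences $0\to F_{j+1}\to\HH E_j\to F_j\to0$ for $0\le j<t$, where
\begin{equation}\label{eq:t}
t=c_1+\sum_{i=1}^r(h_i+1)\qquad\text{and}\qquad F_t\in\cF_0.
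\end{equation}
By Lemma~\ref{le:exist}(2), one has $\pd_AF_0\le t+\pd_\Lambda F_t(M)$. So (2) is a consequence of the following.

\begin{Claim}
One has $\pd_\Lambda F_t(M)\le g-\min\{c_1,2\}$.
\end{Claim}

This is clear for $c_1=0$. If $c_1\ge1$, then the last two steps are $1$-steps, and $\Hom_R(M,E)$ embeds in a projective $\Lambda$-module for each $E\in\cC_1$. Hence $F_t(M)$ and $F_{t-1}(M)$ have projective dimension at most $g-1$. If $c_1\ge2$, then $\Hom_R(M,Y_1)$ is the kernel of a map between projective $\Lambda$-modules, so $\pd_\Lambda\Hom_R(M,E_{t-1})\le g-2$. The exact sequence
\[
0\to F_t(M)\to\Hom_R(M,E_{t-1})\to F_{t-1}(M)\to0
\]
now gives $\pd_\Lambda F_t(M)\le g-2$. The claim is proved.

It remains to prove the ``only if'' part of (1). By \eqref{eq:vanish}, the module $X_r$ satisfies \eqref{eq:hyp} with respect to the generator $M\oplus Y_1\oplus\dots\oplus Y_{r-1}$. By induction we may therefore assume that $r=1$, and we drop the subscripts.

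Given a $\Gamma$-module $G$, define an $A$-module by $F(E)=\Hom_\Gamma(\Ext_R^c(X,E),G)$. It vanishes on $\add M$, so $\delta(F)\ge c$ and $TF=F(Y)\cong G$. By Lemma~\ref{le:step}(1) and (2), the functor $T$ carries a projective resolution of $F$ to a projective resolution of $G$. Hence $h\le\gldim A$.

Now let $G$ be a $\Lambda$-module, with projective resolution $\Hom_R(M,M_\bullet)$ where $M_j\in\add M$. The complex $\Hom_R(Y,M_\bullet)$ computes $\Tor^\Lambda_*(G,\Hom_R(Y,M))$. By \eqref{eq:hyp}, the sequence
\[
0\to\Hom_R(P_0,M)\to\dots\to\Hom_R(P_{c-1},M)\to\Hom_R(Y,M)\to0
\]
is exact, so these Tor groups vanish in degrees $\ge c$. With $b=\max\{c-1,0\}$, it follows that $\HH M_{\ge b}$ is a resolution of an $A$-module $F$. As $F(M)$ is a $b$-th syzygy of $G$, Lemma~\ref{le:exist}(2) yields $g\le\gldim A+b$.
\end{proof}

Two more observations are needed for Theorem~\ref{th:regular}. Let $\bar R$ be a quotient ring of $R$. If $\Ext_R^{c-1}(-,K)$ vanishes on $\md\bar R$, then $\Ext_R^c(-,K)$ is left exact there. Consequently there is a natural isomorphism
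\begin{equation}\label{eq:rep}
\Ext_R^c(V,K)\cong\Hom_R(V,\Ext_R^c(\bar R,K))\quad\text{for }V\in\md\bar R.
\end{equation}

\begin{lemma}\label{le:filter}
Let $R$ be a commutative noetherian local ring, $U$ an $R$-module with nonzero socle, and $\Gamma=\End_R(U)$. Let $\cT$ be the class of $\Gamma$-modules having a finite filtration whose factors embed in projective modules. Then $\cT$ is closed under submodules and extensions, and its members have projective dimension at most $\max\{\gldim\Gamma-1,0\}$. It contains $\Hom_R(U,L)$ whenever $U$ or $L$ has finite length.
\end{lemma}

\begin{proof}
Only the last assertion needs proof. Replacing $L$ by its largest submodule of finite length, we may assume that $L$ has finite length. Let $k$ be the residue field. A composition series of $L$ gives a filtration of $\Hom_R(U,L)$ whose factors embed in $\Hom_R(U,k)$. This module embeds in $\Gamma$, because $k$ embeds in $U$.
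\end{proof}

\begin{proof}[Proof of Theorem \ref{th:regular}\textup{(1)}]
The global dimension of a module-finite $R$-algebra is the supremum over its localizations at maximal ideals, so we may assume that $R$ is local. Discard the indices with $N_i=0$ or $c_i\ge\dim R$, for which $\Omega^{c_i}N_i$ is free. Neither reduction increases the right-hand side. If no index is left, there is nothing to prove. Otherwise \eqref{eq:hyp} holds with $M=R$ and $X_i=N_i$. Put $s_i=\max\{h_i-1,0\}$ and $c_0=n$.

\begin{Claim}
If $\HH K\in\cF_i$ and $\depth K\ge u$, where $0\le u\le c_i$, then
\[
\pd_A\HH K\le n-u+s_1+\dots+s_i.
\]
\end{Claim}

For $i=0$ this follows from Lemma~\ref{le:exist}(2) and the Auslander--Buchsbaum formula. Let $i\ge1$. A step from $\HH K$ ends at $\HH K'$, where $K'$ is the kernel of a surjection $E\to K$. After $c_i-u$ $i$-steps we reach $\HH K'$ with $\depth K'\ge c_i$. By \eqref{eq:rep} with $\bar R=R/\ann N_i$, the module $T_i\HH K'$ has the form $\Hom_R(N_i,L)$. Its projective dimension is at most $s_i$, by Lemma~\ref{le:filter}. So $s_i+1$ further steps lead to some $\HH K''\in\cF_{i-1}$. Then $\Ext_R^j(N_i,K'')=0$ for $j\le c_i$, that is, $\depth K''\ge c_i+1$. The claim follows by induction on $i$.

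Let $F$ be any $A$-module, and take an $r$-step $0\to F_1\to\HH E\to F\to0$. All later syzygies of $F$ are kernels of maps between projective modules, so they have the form $\HH K$. If $c_r\ge2$, then a second syzygy is $\HH K$ with $\depth K\ge2$, by Lemma~\ref{le:step}(1). The claim then gives $\pd_AF\le n+\sum s_i$.

Suppose that $c_r\le1$, so that $\delta(F_1)\ge c_r$. We check that $T_rF_1$ lies in the class $\cT$ of Lemma~\ref{le:filter}, for $U=N_r$. If $c_r=0$, it embeds in the projective module $T_r\HH E$. If $c_r=1$, there is an exact sequence
\[
0\to T_r^0F\to T_rF_1\to T_r\HH E,
\]
and $T_r^0F$ is a submodule of $\Ker(F(P_0)\to F(P_1))=\Hom_R(N_r,F(R))$, where $P_1\to P_0$ is a free presentation of $N_r$. In both cases $T_rF_1\in\cT$, so $\pd T_rF_1\le s_r$. By Lemma~\ref{le:step}(3), an $(s_r+2)$-nd syzygy of $F$ is $\HH K\in\cF_{r-1}$, and then $\depth K\ge c_r+1$. The claim yields $\pd_AF\le n+(1-c_r)+\sum s_i$.
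\end{proof}

\section*{Examples}

To show that the bounds are attained, we follow a submodule through the resolutions constructed above. Keep the setting of Theorem~\ref{th:main}. Suppose that $\bar R$ is an artinian quotient ring of $R$ such that the $X_i$ are $\bar R$-modules, and
\[
\Ext_R^j(V,M)=0\quad\text{for all $V\in\md\bar R$ and $j\le c_1$.}
\]
Put $L^jK=\Ext_R^j(\bar R,K)$. Say that $K$ has \emph{level} $\ge j$ if $\Ext_R^q(-,K)$ vanishes on $\md\bar R$ for all $q<j$.

We use only \emph{minimal} $i$-steps, namely those of Lemma~\ref{le:exist}(1) with $\pi$ a projective cover. A minimal $i$-step from $\HH K$ comes from an exact sequence
\[
0\to K'\to E=\Omega^{c_i}X'\oplus E'\to K\to0.
\]
By Lemma~\ref{le:shift}, the module $E$ has level $\ge c_i$, and $L^{c_i}E=X'$. Together with \eqref{eq:rep}, this gives the following two rules.
\begin{enumerate}
\item[(a)] If $K$ has level $\ge j$ with $j<c_i$, then $K'$ has level $\ge j+1$, and the connecting map $\partial\colon L^jK\to L^{j+1}K'$ is injective.
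\item[(b)] If $K$ has level $\ge c_i$, then so does $K'$, and there is an exact sequence
\[
0\to L^{c_i}K'\to X'\to L^{c_i}K\xrightarrow{\ \partial\ }L^{c_i+1}K'
\]
in which $X'\to L^{c_i}K$ is a minimal right $\add X_i$-approximation.
\end{enumerate}
In (b), minimality means that no nonzero direct summand of $X'$ lies in $L^{c_i}K'$.

\begin{proof}[Proof of Theorem \ref{th:main}\textup{(3)}]
Put $c=c_1$, $n=g-1$, $k=\mathbb C$ and $S=k[[x_1,\dots,x_n]]$. If $c\le2$, let $B=S$. If $c\ge3$, let $B$ be the ring of invariants of the involution that changes the signs of $x_1$ and $x_2$. Then $B$ is Gorenstein, and $S$ is a maximal Cohen--Macaulay generator, which is not free if $c\ge3$. The ring $\Lambda_0=\End_B(S)$ is either $S$ or, by Auslander's theorem \cite[Chapter~5]{LW}, the skew group ring of the involution. In both cases $\gldim\Lambda_0=n$, and nonzero $\Lambda_0$-modules satisfy $\pd+\depth=n$.

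Set $m=\sum(h_i+1)$. Let $\Delta$ be the path algebra of $0\to1\to\dots\to m+1$, and put
\[
R=B\otimes_k\Delta,\qquad M=S\otimes_k\Delta.
\]
An $R$-module is a chain $K(0)\to\dots\to K(m+1)$ of $B$-modules. Likewise a $\Lambda$-module is a chain of $\Lambda_0$-modules, and $\Hom_R(M,K)$ is the chain of the $\Hom_B(S,K(v))$. Thus $\gldim\Lambda=n+1=g$. The module $M$ is totally reflexive, so it is $d$-torsionfree for all $d$.

Let $\bar R$ be the quotient of $R$ whose modules are the chains $V$ of $k$-vector spaces with $V(m+1)=0$. For such $V\ne0$ one has $\Hom_\Delta(V,\Delta)=0$. The K\"unneth formula then shows that $\Ext_R^*(V,M)$ and $\Ext_R^*(V,R)$ are nonzero exactly in degree $g$.

Let $\Sigma_a$ be the simple $\bar R$-module at the vertex $a$. For $0\le a<m$, let $I_a$ be the non-split extension
\[
0\to\Sigma_{a+1}\to I_a\to\Sigma_a\to0.
\]
The space $\Hom_R(I_b,I_a)$ is $k$ for $b=a,a+1$, and zero otherwise. Cut $I_0,\dots,I_{m-1}$ into consecutive blocks of sizes $h_r+1,\dots,h_1+1$, and let $X_r,\dots,X_1$ be the direct sums of these blocks. Then $\Gamma_i$ is the path algebra of a linear quiver with $h_i+1$ vertices modulo the square of its radical, so $\gldim\Gamma_i=h_i$.

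Starting from $K_0=\Sigma_0$, perform the $t$ steps leading to \eqref{eq:t}, all of them minimal. This gives sequences $0\to K_{j+1}\to E_j\to K_j\to0$. Put $p=g-\min\{c,2\}$, and note that $p\ge1$. It suffices to prove that $\pd_\Lambda\Hom_R(M,K_t)\ge p$. Indeed, Lemma~\ref{le:exist}(2) then gives $\pd_A\HH K_0\ge t+p$, which is the bound in (2).

\begin{Claim}
The module $Z=\Omega^cI_{m-1}$ is a direct summand of $E_{t-1}$.
\end{Claim}

For each $i$, rule (a) applies to the first $c_i-c_{i+1}$ $i$-steps, and rule (b) to the remaining $h_i+1$. Number the steps of the second kind by $a=0,\dots,m-1$. We show by induction that at the start of step $a$, if $I_a$ belongs to $X_i$, then $L=L^{c_i}K$ contains $\Sigma_a$, and $\Hom_R(I_b,L)=0$ for the summands $I_b$ of $X_i$ with $b<a$. For $a=0$ this follows from (a).

Given these conditions, the minimal approximation $X'\to L$ involves only modules $I_b$ with $b\ge a$. So $\Hom_R(I_b,X')=0$ for $b<a$, and every nonzero map $I_a\to X'$ is a split monomorphism. The map $I_a\to\Sigma_a\subseteq L$ lifts to $X'$. Hence $I_a$ is a summand of $X'$, and $L'=\Ker(X'\to L)$ contains $\Sigma_{a+1}$. Minimality gives $\Hom_R(I_b,L')=0$ for $b\le a$. At the end of a block, rule (a) carries $\Sigma_{a+1}$ to the start of the next one. This completes the induction, and the case $a=m-1$ is the claim.

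Let $D$ be the chain with $D_0=\Lambda_0/\rad\Lambda_0$ at the vertex $m+1$ and zero elsewhere. Put $\Psi^q(K)=\Ext_\Lambda^q(\Hom_R(M,K),D)$. For a projective $\Lambda$-module $G$, the map $G(m)\to G(m+1)$ is injective with projective cokernel $G'$, and $\Hom_\Lambda(G,D)=\Hom_{\Lambda_0}(G',D_0)$. Taking projective resolutions, one obtains
\[
\Psi^q(K)=\Ext^q_{\Lambda_0}(C_K,D_0),
\]
where $C_K$ is the mapping cone of $\Hom_B(S,K(m))\to\Hom_B(S,K(m+1))$. In particular $\Psi^*(K_0)=0$.

Let $Q_\bullet$ be the minimal free resolution of $k$ over $B$. We compute the syzygies of $I_a$ from the tensor product of $Q_\bullet$ with the minimal projective resolution of $I_a$ over $\Delta$, whose terms are generated at the vertices $a$ and $a+2$. If $a\le m-2$, then $K(m)\to K(m+1)$ is bijective for each such syzygy $K$, and so $\Psi^*(K)=0$.

\begin{Claim}
One has $\Psi^p(Z)\ne0$, and $\Psi^q(Z)=0$ for $q>p$.
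\end{Claim}

If $c=0$, then $C_Z=k[1]$ and $p=n+1$, so this is clear. Let $c\ge1$. The resolution of $I_{m-1}$ is $Q_\bullet$ at the vertex $m$, and the cone of the identity of $Q_\bullet$ at the vertex $m+1$. So $Z(m)\to Z(m+1)$ is the inclusion $\Omega_B^ck\to Q_{c-1}$. Since $\Ext^1_B(S,B)=0$, the cone $C_Z$ is quasi-isomorphic to a module fitting into an exact sequence
\[
0\to C_Z\to\Hom_B(S,\Omega_B^{c-1}k)\to\Ext_B^1(S,\Omega_B^ck)\to0.
\]
If $c\le2$, then $C_Z=\Omega_S^{c-1}k$ has projective dimension $g-c=p$. If $c\ge3$, the middle term has depth at least $2$. Write $S$ as a $c$-th syzygy of a maximal Cohen--Macaulay $B$-module $S'$, necessarily non-free. The last term is then
\[
\Ext_B^{c+1}(S',\Omega_B^ck)\cong\Ext_B^1(S',k),
\]
which is nonzero and of finite length. So $\depth C_Z=1$ and $\pd C_Z=n-1=p$. This proves the claim.

Thus $\Psi^q(W)=0$ for $q>p$, and only $Z$ contributes to $\Psi^p(W)$. The sequences $0\to K_{j+1}\to E_j\to K_j\to0$ stay exact under $\Hom_R(M,-)$. By induction on $j$, one gets $\Psi^q(K_j)=0$ for $q>p$. Hence each map $\Psi^p(E_j)\to\Psi^p(K_{j+1})$ is surjective.

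Suppose that $\Psi^p(K_t)=0$. Then $\Psi^p(K_{t-1})$ surjects onto $\Psi^p(E_{t-1})$, which is nonzero by the two claims. This is impossible if $t=1$. If $t\ge2$, it follows that $\Psi^p(E_{t-2})\to\Psi^p(E_{t-1})$ is surjective. However, the last two steps are minimal $1$-steps, so $T_1\HH E_{t-1}$ maps into the radical of $T_1\HH E_{t-2}$. Each component $f\colon Z\to Z$ of $E_{t-1}\to E_{t-2}$ therefore acts as zero on $\Ext_R^c(I_{m-1},Z)\cong\End_R(I_{m-1})=k$. This means that $f$ factors through a projective $R$-module, so $\Psi^p(f)=0$. We have reached a contradiction. Hence $\Psi^p(K_t)\ne0$, as required.
\end{proof}

\begin{remark}\label{re:comm}
Let $3\le c<n$, and take $R=B$, $M=S$ and $X=\bar R=K_0=k$, with $B$ the singular ring above. Now $g=n$ and $t=c+1$. By (a), the module $Z=\Omega_B^ck$ is a summand of $E_{t-1}$. The computation in the second claim shows that $\Hom_B(S,Z)$ has projective dimension $p=n-2$. For $\Psi^q=\Ext^q_{\Lambda_0}(\Hom_B(S,-),D_0)$ one has $\Psi^q(K_0)=0$ when $q>p+2$, and hence $\Psi^q(K_j)=0$ when $q>p$ and $j\ge2$. Since $t-2\ge2$, the last paragraph of the proof applies, and
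\[
\gldim\End_B(S\oplus\Omega^ck)=g+c-1.
\]
For $c=g-1$ this is $2g-2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:regular}\textup{(2)}]
Take $M=R$ and $\bar R=R/\fm^3$, where $\fm$ is the maximal ideal. Level is now the same as depth. Let $\fn$ be the maximal ideal of $R/(x_3,\dots,x_n)$, and put $V_a=\fn^a/\fn^{a+2}$ for $a\ge0$. Under $V\mapsto(V/\soc V\rightrightarrows\soc V)$, the modules $k,V_0,V_1,\dots$ correspond to the indecomposable preprojective representations of the Kronecker quiver. This gives the following standard facts; see \cite[\S VIII.7]{ARS}.
\begin{enumerate}
\item[(i)] A map $V_a\to V_b$ is the sum of multiplication by a form of degree $b-a$ in $x_1,x_2$ (zero if $b<a$) and a map that kills $\soc V_a$. The maps that kill $\soc V_a$ are those factoring through $\add k$.
\item[(ii)] For $a\ge1$ there is an exact sequence
\[
0\to V_{a-1}\to V_a^2\xrightarrow{(x_1,\,x_2)}V_{a+1}\to0.
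\]
It stays exact under $\Hom_R(k,-)$, and under $\Hom_R(V_b,-)$ for $b\ne a+1$.
\item[(iii)] The category $\add(k\oplus V_0\oplus\dots\oplus V_a)$ is closed under submodules.
\end{enumerate}
For $b,s\ge0$ define
\[
N(b,s)=k\oplus V_{b+1}\oplus V_{b+3}\oplus\dots\oplus V_{b+2s-1},
\]
so that $N(b,0)=k$. Let $N=N(b,s)$ with $s\ge1$. By (i), the $\End_R(N)$-module $\Hom_R(N,V_a)$ is projective for $a\le b$. By (ii), one then has $\pd\Hom_R(N,V_{b+2j})\le j$ for $j\le s$. By (iii), it follows that $\pd\Hom_R(N,V)\le s-1$ for every kernel $V$ of a map in $\add N$. Hence $\gldim\End_R(N)\le s+1$.

Put $s_i=\max\{h_i-1,0\}$ and $N_i=N(b_i,s_i)$, where the $b_i\ge0$ are any integers such that
\begin{equation}\label{eq:b}
b_i=b_{i-1}+2s_{i-1}+1\quad\text{whenever }c_{i-1}=c_i+1.
\end{equation}
If no two $c_i$ are consecutive, we may take all $b_i=0$. We shall prove that $\gldim A\ge n+\varepsilon+\sum s_i$. Part (1) then forces $\gldim\End_R(N_i)=h_i$ for each $i$, and equality holds.

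Start from $K_0=V_{b_r+2s_r}$, and perform minimal steps as in the claim in the proof of part (1). Thus, for $i=r,\dots,1$, steps of type (a) raise the level to $c_i$, and then $s_i+1$ steps of type (b) raise it to $c_i+1$. There are $t=c_1+1+\sum s_i$ steps in all, and $\HH K_t\in\cF_0$. We may replace $K_0$ by a direct sum of copies of itself at any time, as this does not change $\pd_A\HH K_0$.

\begin{Claim}
Suppose that $L^{c_i}K\supseteq V_{b_i+2s_i}$ before the $i$-steps of type (b). Then before the last of these steps, $L=L^{c_i}K$ contains $V_{b_i}$, and its minimal right $\add N_i$-approximation is $\soc L\to L$.
\end{Claim}

Write $b=b_i$. We show by descending induction on $j$ that, after $s_i-j$ such steps, $L$ contains $V_{b+2j}$, and all maps to $L$ from summands $V_e$ of $N_i$ with $e>b+2j$ factor through $\add k$. This holds for $j=s_i$, and the case $j=0$ is the claim.

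Assume it for some $j\ge1$, and put $a=b+2j-1$. The minimal approximation $X'\to L$ involves only $k$ and modules $V_e$ with $e\le a$. Lift $V_a^2\to V_{a+1}\subseteq L$ to $\varphi\colon V_a^2\to X'$. By (i), the restriction of $\varphi$ to the socle is given by a scalar matrix, formed from the components $V_a\to V_a$. This matrix has rank two, because a nonzero linear form in $x_1,x_2$ induces a nonzero map $\soc V_a\to\soc V_{a+1}$. So $\varphi$ is injective, and $L'=\Ker(X'\to L)$ contains $V_{a-1}$. If a map $V_e\to L'$ with $e\ge a$ does not kill the socle, then by (i) it is a split monomorphism into $X'$, contrary to minimality. This proves the claim.

\begin{Claim}
After replacing $K_0$ by a direct sum of copies, the hypothesis of the previous claim holds for every $i$.
\end{Claim}

For $i=r$ this follows from (a). Assume it for some $i\ge2$, and put $c=c_{i-1}$. Consider the step $0\to K'\to E\to K\to0$ that raises the level from $c-1$ to $c$. We first show that, for any inclusion $V\subseteq L^{c-1}K$ and any $\bar R$-module $\widetilde V\supseteq V$ with $\widetilde V/V$ semisimple,
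\begin{equation}\label{eq:extend}
\text{the map $\partial\colon V\to L^cK'$ extends to $\widetilde V$.}
\end{equation}
Let $\alpha\in\Ext_R^{c-1}(V,K)$ correspond to the inclusion under \eqref{eq:rep}, and let $\xi\in\Ext^1_R(\widetilde V/V,V)$ be the class of $\widetilde V$. The obstruction to extending is the Yoneda product $(\partial\alpha)\xi=\pm\partial(\alpha\xi)$. As $T_{i-1}$ is right exact and $k\in\add N_{i-1}$, the map $\Ext_R^c(k,E)\to\Ext_R^c(k,K)$ is surjective. Hence $\partial$ vanishes on $\Ext_R^c(\widetilde V/V,K)$, and \eqref{eq:extend} follows.

Suppose that $c=c_i+1$. Then the step in question is the last $i$-step. Apply \eqref{eq:extend} to $V=V_{b_i}$ and $\widetilde V=\fn^{b_i-1}/\fn^{b_i+2}$. By (b) and the previous claim, the kernel of $\partial$ on $V$ is $\soc V$. So the extension induces a map $V_{b_i-1}=\widetilde V/\soc V\to L^cK'$ that is injective on the socle, hence injective. By \eqref{eq:b}, this is what we need.

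Suppose instead that $c\ge c_i+2$. By (b) and the previous claim, $L^{c_i+1}$ is nonzero after the last $i$-step. By (a), so is $L^{c-1}K$. Passing to a direct sum of copies, we may assume that $L^{c-1}K$ contains the socle $V$ of $\widetilde V=V_{b_{i-1}+2s_{i-1}}$. By (a) and \eqref{eq:extend}, there is a map $\widetilde V\to L^cK'$ that is injective on the socle, hence injective. The claim is proved.

In the final step, the two claims show that $L^{c_1}E_{t-1}\to L^{c_1}K_{t-1}$ is not surjective. So this step does not split, and $L^{c_1+1}K_t\ne0$. Thus $\HH K_{t-1}$ is not projective, and $\depth K_t=c_1+1$. By Lemma~\ref{le:exist}(2),
\[
\pd_A\HH K_0=t+\pd_RK_t=n+\sum_{i=1}^rs_i.
\]
If $c_r=0$, then $W$ has nonzero socle, and Lemma~\ref{le:filter} with $U=W$ gives $\gldim A\ge\pd_A\HH K_0+1$. This completes the proof.
\end{proof}

\begin{remark}\label{re:range}
Neither of the conditions $c<\grade_RX$ and $c<d$ in \eqref{eq:old} can be relaxed to allow equality. Let $R$ be a regular local ring, and $(S,\fn)$ a two-dimensional regular quotient of $R$. Put $X=\fn^2$, so that $\End_R(X)=S$ has finite global dimension.

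Suppose that $\dim R=c+2$, so that $\grade_RX=c$. As $\pd_RS=c$, the modules $\Omega^cX$ and $\Omega^{c+1}(S/\fn^2)$ agree up to free summands. The ring $S/\fn^2$ has infinite global dimension, so by Theorem~\ref{th:main}(1) the module $R\oplus\Omega^cX$ does not give an NCR. In particular, taking $c=0$, the ring $\End_S(S\oplus X)$ has infinite global dimension.

Suppose instead that $\dim R=c+3$ with $c\ge1$, so that $\grade_RX>c$. Then $M=R\oplus\Omega^cS$ is a $c$-torsionfree generator giving an NCR. However, $M\oplus\Omega^cX=R\oplus\Omega^c(S\oplus X)$ does not give one, again by Theorem~\ref{th:main}(1).
\end{remark}

\end{document}
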